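\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bin}{Bin}

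\begin{document}

\title{Perfect Determinantal Sampling in Turnstile Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A perfect $L_2$ sampler reads a turnstile stream defining a vector $x$ and returns one index $i$ with probability proportional to $x_i^2$, up to inverse-polynomial error. We extend this primitive from single indices to determinantal point processes. For a fixed matrix $V$ of any rank, we sample a set $S$ of size $k$ with probability proportional to $\det(V_SV_S^\top)\prod_{i\in S}x_i^2$, with inverse-polynomial error in total variation. The algorithm makes one pass, stores $\tO(k)$ bits, which is nearly optimal, and spends polylogarithmic time per update when $V$ has sparse rows. The polylogarithmic factors include the logarithm of a condition number. In particular, a uniformly random spanning tree of a dynamic graph stream can be sampled in one pass with $\tO(n)$ bits, and from a single message of $\polylog(n)$ bits per vertex. The main new tool extracts many independent samples, with exactly prescribed probabilities, from one noisy sketch. We also show that $V$ must be known: under arbitrary entry updates, perfect determinantal sampling from an $n\times 2$ matrix takes $\Omega(\sqrt n)$ bits.
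\end{abstract}

\section{Introduction}
In the turnstile model, a vector $x\in\Z^n$ starts at zero and receives updates $x_i\gets x_i+\Delta$ of either sign. An algorithm sees each update once and has far less memory than $x$ would occupy. An $L_2$ sampler must end by returning an index $i$ with probability about $x_i^2/\|x\|_2^2$. It is \emph{perfect} if its only error is an additive $1/\poly(n)$, so that it can stand in for the true distribution in any polynomial-size computation.

Many sampling tasks ask for a set whose elements constrain one another, such as a spanning tree, a well-conditioned set of rows, or a diverse set of items. A standard model for these is the determinantal point process (DPP). Fix a matrix $V$ with rows $v_1,\ldots,v_n\in\R^d$, and let $V_S$ consist of the rows indexed by $S$. The $k$-DPP with weights $x$ is the distribution
\begin{equation}\label{eq:target}
\mu_x(S)\;\propto\;\det(V_SV_S^\top)\prod_{i\in S}x_i^2,\qquad S\subseteq[n],\ |S|=k.
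\end{equation}
For $k=d=1$ and $v_i=1$ this is $L_2$ sampling. In general it is $L_2$ sampling from the vector of all $k\times k$ minors of $\diag(x)V$, followed by forgetting the column set. That vector is exponentially long and has degree $k$ in the stream, so a linear sketch of it cannot be maintained by the usual means.

\paragraph{Previous work.}
Approximate $L_p$ samplers for $p\le2$ were developed in \cite{MW10,AKO11,JST11}. Jayaram and Woodruff \cite{JW18} gave the first perfect ones, with polynomial update time. The update time was reduced to $\polylog(n)$ by Swartworth, Woodruff, and Zhou \cite{SWZ25} for $p<2$, and by Woodruff and Zhou \cite{WZ26} for $p=2$ with $\tO(\log^3n)$ bits. Other weight functions of a single coordinate were treated in \cite{WXZ25}. All of these return one index. Mahabadi, Razenshteyn, Woodruff, and Zhou \cite{MRWZ20} sample several dependent rows of a turnstile matrix, with distortion $\eps$ and $\poly(d,k,1/\eps,\log n)$ space.

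For dynamic graph streams, $\tO(n)$ bits suffice to find some spanning tree \cite{AGM12} or a spectral sparsifier \cite{KLMMS14}. A sparsifier does not preserve the law of a random spanning tree, since small errors in the weights compound over $n-1$ edges. Offline, a line of work on domain sparsification \cite{DKPRS17,DCV19,AD20} led to the theorem of Anari, Liu, and Vuong \cite{ALV22}: given overestimates of the marginals, sampling a $k$-DPP reduces to polylogarithmically many instances on $\tO(k)$ elements. In the congested clique, random spanning trees were sampled in a sublinear number of rounds by Pemmaraju, Roy, and Sobel \cite{PRS25}, and in polylogarithmically many broadcast rounds by Anari and Haqi \cite{AH26}.

\paragraph{Inexact weights.}
These algorithms read the exact weight of each element they examine. A small turnstile sketch cannot do so. It reveals even a heavy coordinate only up to noise, and relative accuracy $\eps$ costs a factor $\eps^{-2}$ in space. A perfect $L_2$ sampler overcomes this for one index by spending a whole sketch on it. Here a sketch has about $k$ counters and must supply about $k$ indices, whose errors are correlated. The question is whether the \emph{joint} law can still be made exact in space close to the size of the sample.

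\paragraph{Our contributions.}
We show that it can. Let $N$ be an upper bound on $n$, on $d$, on the entries of $V\in\Z^{n\times d}$ in absolute value, and on $\|x\|_\infty$ throughout the stream. The notation $\tO(\cdot)$ hides $\polylog(N)$ factors. As in the dictionary model of \cite{KLMMS14}, $V$ is fixed before the stream, and the algorithm may list the nonzero entries of any row without storing $V$. Write
\[M=\sum_{i=1}^nx_i^2v_iv_i^\top,\]
and let $\sigma_k(M)$ be its $k$-th largest eigenvalue.

\begin{theorem}\label{thm:main}
For every constant $c>0$ there is a one-pass linear sketching algorithm with the following guarantee. If $\sigma_k(M)\ge1/N$ at the end of the stream, then the law of its output is within total variation distance $N^{-c}$ of $\mu_x$. It stores $\tO(k)$ bits, including its random seeds. If each row of $V$ has at most $s$ nonzero entries, each update takes $s\cdot\polylog(N)$ time in the worst case. The sample is computed in $\poly(N)$ time and $\tO(k)$ working space.
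\end{theorem}

The space does not depend on the rank of $V$. It is optimal up to polylogarithmic factors: for $V=I$ and $x$ the indicator of a $k$-set, the output reveals $\log\binom nk$ bits. The condition on $\sigma_k(M)$ is a quantitative form of the requirement that $\mu_x$ be defined. It can always be met by enlarging $N$, and a similar parameter appears in \cite{KLMMS14}. For graphs it holds with $N=\poly(n)$.

\begin{corollary}\label{cor:trees}
Let a dynamic stream of edge insertions and deletions end in a connected graph on $n$ vertices. One pass, $n\polylog(n)$ bits, and $\polylog(n)$ worst-case update time suffice to sample a spanning tree within total variation distance $n^{-c}$ of uniform. The same holds for the distributions
\begin{enumerate}
\item $\Pr[T]\propto\prod_{e\in T}w_e$, when each edge is inserted and deleted together with its integer weight $1\le w_e\le\poly(n)$;
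\item $\Pr[T]\propto\prod_{e\in T}x_e^2$, when the values $x_e$ receive arbitrary turnstile updates and stay bounded by $\poly(n)$.
\end{enumerate}
With public randomness, a referee can draw these samples from one simultaneous message of $\polylog(n)$ bits per vertex.
\end{corollary}

We know of no earlier statement of a one-pass, near-linear-space sampler for spanning trees. When $x\in\{0,1\}^n$ the weights are not in doubt, and one can also approach that case by combining \cite{KLMMS14} with \cite{ALV22}. Most of our work goes into unknown magnitudes and kernels of unbounded rank.

One might hope to let the stream change the rows $v_i$ as well. This fails already for two columns.

\begin{theorem}\label{thm:lower}
Suppose a one-pass algorithm reads increments to the entries of a rank-two matrix $A\in\{0,1\}^{(n+1)\times2}$. If it outputs a pair $S$ of rows whose law is within total variation distance $n^{-3}$ of $\det(A_S)^2/\det(A^\top A)$, then it uses $\Omega(\sqrt n)$ bits.
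\end{theorem}

We have not optimized logarithmic factors. For $k=1$, Theorem~\ref{thm:main} uses more of them than \cite{WZ26}.

\section{Motivation and Applications}
\paragraph{Random spanning trees.}
Random spanning trees are used to build sparsifiers \cite{KS18} and to approximate metric TSP \cite{KKO21}. Such applications rely on the joint law of the edges, which Corollary~\ref{cor:trees} provides at nearly the cost of storing one tree. In the distributed setting with public randomness, the corollary removes the interaction from \cite{AH26}: no message depends on any other.

\paragraph{Diverse subsets with changing scores.}
In the quality--diversity form of a DPP \cite{KT12}, item $i$ has a fixed feature vector $v_i$ and a quality score $x_i$, and the sample follows \eqref{eq:target}. If the scores are counts that rise and fall, Theorem~\ref{thm:main} returns a diverse sample of $k$ items from $\tO(k)$ bits of changing state. Since the sketch is linear, sketches held by different servers can be added.

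\paragraph{Sampling without replacement.}
For $V=I$, the distribution \eqref{eq:target} is conditional Poisson sampling \cite{Haj64}, the maximum-entropy design for its inclusion probabilities. The condition on $\sigma_k(M)$ then says only that $x$ has at least $k$ nonzero entries. The update time is $\polylog(N)$ for every $k$.

\section{Algorithmic and Technical Overview}
Figure~\ref{fig:pipeline} shows the steps. Only the first happens during the stream.

\begin{figure}[htb]
\begin{mdframed}
\textbf{Algorithm Pipeline: Perfect Determinantal Sampling}
\begin{enumerate}
\item \textbf{Sketch.} Project each $v_i$ to $u_i\in\Z^m$, where $m=\tO(k)$. Maintain $\polylog(N)$ random vectors of the form $\sum_i\alpha_ix_iu_i$.
\item \textbf{Scores.} Compute a spectral approximation $H$ of a regularization of $\sum_ix_i^2u_iu_i^\top$. It defines scores $r_i\approx u_i^\top H^{-1}u_i$.
\item \textbf{Oracle.} From unused sketches, draw sets containing each $i$ independently with probability $\theta x_i^2r_i$, where $\theta$ is a constant.
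\item \textbf{Resample.} Repeat $O(\log N)$ times: add fresh oracle sets to the current sample, and draw a new sample from the $k$-DPP on their union with weights $1/r_i$.
\end{enumerate}
\end{mdframed}
\caption{The sampler of Theorem~\ref{thm:main}.}
\label{fig:pipeline}
\end{figure}

\paragraph{A chain that never reads a weight.}
Step 4 is a version of the walk in \cite{ALV22}. Conditioned on the union, the weight of an element is $x_i^2$ divided by its inclusion probability. If that probability is \emph{exactly} proportional to $x_i^2r_i$, the unknown $x_i^2$ cancels and leaves the known number $1/r_i$. The scores themselves need only be rough. For this version we give a short path-coupling proof of rapid mixing.

\paragraph{Exact probabilities from scale invariance.}
As in precision sampling \cite{AKO11,JST11}, we multiply $x_i$ by a random $t_i$ with $\Pr[t_i\ge\tau]\approx\tau^{-2}$. We would like to accept $i$ when $y_i=t_ix_i\sqrt{r_i}$ passes a threshold in absolute value, but noise blurs the threshold. The blur is harmless if it has the same law for every $i$. Indeed, for a random threshold $\Theta$, the acceptance probability is $x_i^2r_i\,\E[\Theta^{-2}]$. We create such a threshold by taking the majority of many coins whose bias is an affine function of $|y_i|$. An unbiased estimate of $y_i$ is enough to toss one such coin.

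\paragraph{Independence from a shared sketch.}
The main obstacle is that the coins for different indices must be independent. With random signs $g_i$, the usual estimate of $y_i$ has error $g_i\sum_{j\ne i}g_jc_{ij}$ for some coefficients $c_{ij}$. The errors for $i$ and $j$ share the term $g_ig_j$, and so they are correlated. We remove such cycles by ordering the indices and making the query for each one orthogonal to all earlier vectors. The error for the $j$-th index is then its own sign times a function of signs other than the first $j$. Integrating out the signs in order shows that the joint law of the coins factorizes. The queries stay short because the relevant indices split into $O(\log^2N)$ classes in which all Gram--Schmidt residuals are large.

This argument uses only moments of degree $\tO(m)$. Bounded independence therefore suffices, and we need neither duplication of coordinates nor a pseudorandom generator.

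\section{Preliminaries}
We write $\|\cdot\|$ for the Euclidean and operator norms and $\preceq$ for the positive semidefinite order. \emph{With high probability} means with probability at least $1-N^{-c'}$, where the constant $c'$ can be made as large as desired by increasing the constants in the algorithm. An error of this size is \emph{negligible}. We may assume that $N$ is large. For $G\succeq0$ with eigenvalues $\sigma_1(G)\ge\sigma_2(G)\ge\cdots$, put
\[d_\lambda(G)=\tr\big(G(G+\lambda I)^{-1}\big),\qquad \Lambda(G)=\frac1k\sum_{j\ge k}\sigma_j(G).\]
Note that $\Lambda$ is monotone with respect to $\preceq$.

\subsection{Concentration and Bounded Independence}
\begin{fact}[\cite{Tro12}]\label{fact:chernoff}
Let $X$ be a sum of independent random $m\times m$ matrices $X_i\succeq0$.
\begin{enumerate}
\item If $X_i\preceq I$ for all $i$, then $\E\tr e^X\le m\exp\big((e-1)\|\E X\|\big)$.
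\item If $X_i\preceq bI$ for all $i$ and $\|\E X\|\le1$, then $\Pr[\|X-\E X\|\ge\eps]\le2m\,e^{-\eps^2/(4b)}$ for $0<\eps\le1$.
\end{enumerate}
\end{fact}

The next lemma is a standard use of inclusion--exclusion; compare \cite{EGLNV98}.

\begin{lemma}\label{lem:sparse}
Let $W\subseteq[n]$ be a random set such that the events $i\in W$ are $D$-wise independent, with probabilities $p_i$ of sum at most $m$. Then the law of $W$ is within total variation distance $(2m)^D/D!$ of the product law with the same marginals.
\end{lemma}
\begin{proof}
Let $p_T=\prod_{i\in T}p_i$ and $P=\sum_{|T|=D}p_T\le m^D/D!$. Under either law, $\Pr[|W|\ge D]\le P$. For $|S|<D$, under either law, the Bonferroni inequalities give
\[\Big|\Pr[W=S]-\sum_{T\supseteq S,\ |T|<D}(-1)^{|T\setminus S|}p_T\Big|\le\sum_{T\supseteq S,\ |T|=D}p_T.\]
Summing over $S$, the $\ell_1$ distance between the two laws is at most $2(2^D-1)P+2P$.
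\end{proof}

\subsection{Determinantal Measures}
The $k$-DPP of a family of vectors $(f_e)_{e\in T}$ of rank at least $k$ gives each $k$-subset a probability proportional to its Gram determinant. Its support is the set of bases of a matroid. We measure the distance between two bases by $|S\setminus S'|$, and the \emph{transport distance} between two laws is the least expected distance over all couplings.

Every $k$-DPP is strongly Rayleigh \cite{BBL09}, and hence has the stochastic covering property \cite[Proposition 2.2]{PP14}. Thus, for each element $e$, the laws conditioned on $e\in S$ and on $e\notin S$ can be coupled at distance one whenever both are defined. We use this in the following form.

\begin{fact}\label{fact:cover}
If $\nu$ is a $k$-DPP and $\nu(e\in S)<1$, then the transport distance between $\nu$ and $\nu(\cdot\mid e\notin S)$ is at most $\nu(e\in S)$.
\end{fact}

\subsection{Subspace Embeddings}
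\begin{fact}[\cite{NN13}]\label{fact:osnap}
For $h\le\poly(N)$ there is a random $m\times d$ matrix $\Pi$ with $m=h\polylog(N)$ such that, for each fixed subspace of dimension at most $h$, with high probability $\|\Pi y\|^2=(1\pm\frac14)\|y\|^2$ for all $y$ in the subspace. Each column has $\zeta=\polylog(N)$ nonzero entries, equal to $\pm1/\sqrt\zeta$, and can be computed in $\polylog(N)$ time from a seed of $\polylog(N)$ bits.
\end{fact}

\section{Analysis of the Resampling Chain}\label{sec:chain}
Assume $\sigma_k(M)\ge1/N$. Put $\lambda_0=1/(4kN)$, and let $\lambda$ be the least number $\lambda\ge\lambda_0$ with $d_\lambda(M)\le8k$. Then either $\lambda=\lambda_0$ or $d_\lambda(M)=8k$. The algorithm does not need to know $\lambda$. Fix a number $\theta\in[1/25,1/9]$.

\begin{definition}\label{def:admissible}
Scores $r_1,\ldots,r_n\ge0$ are \emph{admissible} if for every $i$,
\[x_i^2r_i\le1\qquad\text{and}\qquad r_i\ge\tfrac1{56}\,v_i^\top(M+\lambda I)^{-1}v_i.\]
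\end{definition}

Fix admissible scores, and let $K=\Theta(\log N)$ be a sufficiently large power of two. We work on the set of copies $\Omega=\{i:x_iv_i\ne0\}\times[K]$. A \emph{batch} is a random subset of $\Omega$ that contains each $(i,a)$ independently with probability $p_i=\theta x_i^2r_i\in(0,1/9]$. For $T\subseteq\Omega$ let
\[G_T=\sum_{(i,a)\in T}\frac{v_iv_i^\top}{r_i}.\]
If $G_T$ has rank at least $k$, let $\nu_T$ be the $k$-DPP of the vectors $v_i/\sqrt{r_i}$, for $(i,a)\in T$.

\begin{algorithm}[htb]
\caption{Resampling chain}\label{alg:chain}
\begin{algorithmic}[1]
\State Draw a batch $W$ and $S\sim\nu_W$, returning $\bot$ if $\nu_W$ is undefined
\For{$R=\Theta(\log N)$ steps}
\State Draw a fresh batch $W$, and replace $S$ by a sample from $\nu_{S\cup W}$
\EndFor
\State \Return $\{i:(i,a)\in S\text{ for some }a\}$
\end{algorithmic}
\end{algorithm}

\subsection{Marginals After Adding a Batch}
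Marginals of DPPs are closely related to ridge leverage scores; see, for example, \cite{DCV19}. We need the following bound for $k$-DPPs.

\begin{lemma}\label{lem:marginal}
Let $\nu$ be the $k$-DPP of vectors $f_e$, and let $G=\sum_ef_ef_e^\top$. Then
\[\nu(e\in S)\le2f_e^\top(G+\Lambda(G)I)^{-1}f_e.\]
\end{lemma}
\begin{proof}
Let $\sigma$ be the list of eigenvalues of $G$, with orthonormal eigenvectors $\xi_j$, and let $\sigma_{-j}$ omit the $j$-th entry. By Cauchy--Binet, the normalizing constant of $\nu$ is the elementary symmetric polynomial $\mathrm e_k(\sigma)$. Differentiating in the weight of $e$ gives
\[\nu(e\in S)=\sum_j\ip{f_e}{\xi_j}^2\,\frac{\mathrm e_{k-1}(\sigma_{-j})}{\mathrm e_k(\sigma)}.\]
After any $k-1$ entries are deleted from $\sigma_{-j}$, the remaining entries sum to at least $k\Lambda(G)-\sigma_j$. Hence $k\,\mathrm e_k(\sigma_{-j})\ge(k\Lambda(G)-\sigma_j)\,\mathrm e_{k-1}(\sigma_{-j})$. Since $\mathrm e_k(\sigma)=\sigma_j\mathrm e_{k-1}(\sigma_{-j})+\mathrm e_k(\sigma_{-j})$, we obtain
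\[\mathrm e_k(\sigma)\ge\max\{\sigma_j,\Lambda(G)\}\,\mathrm e_{k-1}(\sigma_{-j})\ge\tfrac12(\sigma_j+\Lambda(G))\,\mathrm e_{k-1}(\sigma_{-j}).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:good}
With high probability, a batch $W$ has the following property. For every $T$ with $W\subseteq T\subseteq\Omega$, the law $\nu_T$ is defined and all its marginals are at most $1/8$.
\end{lemma}
\begin{proof}
The matrix $\bar G=G_W/(\theta K)$ has mean $M$. By admissibility, each of its independent summands is at most $\frac{56}{\theta K}(M+\lambda I)$. Fact~\ref{fact:chernoff} gives, with high probability,
\begin{equation}\label{eq:sparsifier}
\tfrac12(M+\lambda I)\preceq\bar G+\lambda I\preceq\tfrac32(M+\lambda I).
\end{equation}
We claim that also $\Lambda(\bar G)\ge\lambda$ with high probability. If $\lambda=\lambda_0$, then $\sigma_k(M)\ge4k\lambda$, and \eqref{eq:sparsifier} gives $\sigma_k(\bar G)\ge(\sigma_k(M)-\lambda)/2\ge k\lambda$, which suffices. Otherwise, $\tr(\bar G(M+\lambda I)^{-1})$ has mean $8k$ and is a sum of independent terms in $[0,56/(\theta K)]$. It is therefore at least $4k$ with high probability. By \eqref{eq:sparsifier},
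\[2k\le\tfrac23\tr\big(\bar G(M+\lambda I)^{-1}\big)\le d_\lambda(\bar G)\le k-1+\frac{k\Lambda(\bar G)}{\lambda},\]
and the claim follows.

For $T\supseteq W$ we now have $\Lambda(G_T)>0$, so $\nu_T$ is defined. Moreover,
\[G_T+\Lambda(G_T)I\succeq\theta K(\bar G+\lambda I)\succeq\tfrac{\theta K}2(M+\lambda I).\]
By Lemma~\ref{lem:marginal} and admissibility, each marginal is at most $224/(\theta K)\le1/8$.
\end{proof}

\subsection{Stationarity and Mixing}
\begin{theorem}\label{thm:chain}
For admissible scores, the output of Algorithm~\ref{alg:chain} is within negligible total variation distance of $\mu_x$.
\end{theorem}
\begin{proof}
Let $\hat\mu$ be the $k$-DPP of the vectors $x_iv_i$, for $(i,a)\in\Omega$. Its bases never contain two copies of one index, and each $k$-subset of the support of $\mu_x$ has $K^k$ lifts of equal weight. So the last line of the algorithm maps $\hat\mu$ to $\mu_x$.

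Draw $S\sim\hat\mu$ and let $T=S\cup W$. The probability of the pair $(S,T)$ is
\[\hat\mu(S)\prod_{(i,a)\in T\setminus S}p_i\prod_{(i,a)\in\Omega\setminus T}(1-p_i).\]
For fixed $T$, this is proportional to $\hat\mu(S)/\prod_{(i,a)\in S}p_i$, and hence to $\nu_T(S)$. Thus a step resamples $S$ from its conditional law given $T$, and $\hat\mu$ is stationary.

For mixing we use path coupling \cite{BD97}. Let $S$ and $S'=S-e+f$ be adjacent bases. Use the same batch $W$ for both, and put $U=S\cup S'\cup W$. The law $\nu_{S\cup W}$ is either $\nu_U$ or $\nu_U$ conditioned on avoiding $f$. If $W$ is as in Lemma~\ref{lem:good}, Fact~\ref{fact:cover} puts it within transport distance $1/8$ of $\nu_U$. The same holds for $\nu_{S'\cup W}$. For other $W$ the distance is at most $k$. After one step, the transport distance is therefore at most $1/4+kN^{-c'}\le1/2$.

Any two bases are joined by a path of $|S\setminus S'|$ exchanges. So each step halves the transport distance between any two starting laws, and after $R$ steps the distance from $\hat\mu$ is at most $k2^{-R}$. This also bounds the total variation distance. Finally, the first line succeeds with high probability by Lemma~\ref{lem:good}.
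\end{proof}

\section{The Algorithmic Oracle: Independent Samples from One Sketch}\label{sec:oracle}
In this section $u_1,\ldots,u_n\in\Z^m$ are fixed, where $m$ and all entries are bounded by $\poly(N)$. Let $M_u=\sum_ix_i^2u_iu_i^\top$. Given $H\succ0$ and $u_i\ne0$, let $\rho_i$ be the power of two, possibly with negative exponent, for which
\begin{equation}\label{eq:scores}
\rho_i^2\le u_i^\top H^{-1}u_i<4\rho_i^2,\qquad\text{and put }r_i=\rho_i^2.
\end{equation}
Indices with $u_i=0$ get $r_i=0$ and are ignored from now on.

\begin{theorem}[Sampling oracle]\label{thm:oracle}
There are a number $\theta\in[1/25,1/9]$, independent of $x$ and $H$, and a random sketch consisting of $\polylog(N)$ vectors in $\Z^m$, with the following property. For each fixed $H\succ0$ with $H\succeq M_u$, a decoder given $H$ and the sketch outputs a set $W\subseteq[n]$ whose law is within negligible total variation distance of the product law with
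\[\Pr[i\in W]=\theta x_i^2r_i.\]
\end{theorem}

\subsection{The Sketch and the Scaled Vector}
Let $Q=\poly(N)$ be a large power of two, and let $\ell=\Theta(\log N)$ be a large integer with $\ell\ge1+\ln Q$. Set
\[\Gamma=24\ell,\qquad B=44\ell,\qquad L=2B^2\ell+1,\qquad D=12\ell m.\]
Draw $D$-wise independent uniform values $\omega_i\in[Q]$, and let $t_i$ be $\sqrt{Q/\omega_i}$ rounded down to a multiple of $1/Q$. Then $1\le t_i\le\sqrt Q$, and
\begin{equation}\label{eq:tail}
\E t_i^2\le1+\ln Q,\qquad \big|\Pr[t_i\ge\tau]-\tau^{-2}\big|\le3/Q\quad\text{for all }\tau\ge1.
\end{equation}
The second bound holds because $\Pr[t_i\ge\tau]$ lies between $(\tau+1/Q)^{-2}-1/Q$ and $\tau^{-2}$.

The sketch consists of $O(\ell^5)$ \emph{measurements}
\[Y=\sum_ig_it_ix_iu_i.\]
They share the values $t_i$. Each has its own $D$-wise independent uniform signs $g_i$, drawn independently of everything else. We store the integer vectors $QY$.

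Fix $H\succeq M_u$, and define
\[w_i=x_i^2r_i,\qquad y_i=t_ix_i\rho_i,\qquad a_i=H^{-1/2}u_i/\rho_i.\]
Then $1\le\|a_i\|^2<4$ and $\sum_iw_ia_ia_i^\top\preceq I$. In particular $w_i\le1$, $\sum_iw_i\le m$, and $|y_i|=t_i\sqrt{w_i}\le\sqrt Q$. A measurement gives $H^{-1/2}Y=\sum_ig_iy_ia_i$. For any known vector $\hat y$, the decoder can subtract $\sum_ig_i\hat y_ia_i$ from it.

\begin{lemma}\label{lem:frame}
With probability at least $1-m2^{-\ell}$ over the $t_i$, the following event holds:
\[\calE:\qquad\sum_i\min\{y_i^2,1\}\,a_ia_i^\top\preceq\Gamma I.\]
\end{lemma}
\begin{proof}
Let $X$ be one quarter of this sum. Each summand of $X$ lies between $0$ and $I$, and $\|\E X\|\le\ell/4$ by \eqref{eq:tail}. As $D\ge\ell$, the value of $\E\tr X^\ell$ is the same as under full independence. By Fact~\ref{fact:chernoff} and $\tr X^\ell\le\ell!\tr e^X$, it is at most $\ell!\,me^\ell$. Markov's inequality gives $\Pr[\|X\|>6\ell]\le m(e/6)^\ell\le m2^{-\ell}$.
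\end{proof}

\subsection{Approximate Recovery}
A few $y_i$ may be very large. We first remove them by iterated subtraction, as is usual in sparse recovery.

\begin{lemma}\label{lem:peel}
Fix $t$ satisfying $\calE$. From $O(\ell^3)$ measurements the decoder computes, with high probability, a vector $\hat y$ with at most $12\Gamma m$ nonzero entries such that
\[|y_i-\hat y_i|\le\min\{|y_i|,1\}\quad\text{for all }i.\]
\end{lemma}
\begin{proof}
Start with $\hat y=0$ and a power of two $\Delta\ge\sqrt Q$. We maintain $|y_i-\hat y_i|\le\min\{|y_i|,\Delta\}$ while halving $\Delta$ down to $1$.

Consider a stage with $\Delta\ge2$, and put $e=y-\hat y$. By $\calE$, we have $\sum_je_j^2a_ja_j^\top\preceq\Delta^2\Gamma I$. A fresh measurement gives, for every $i$, the estimate
\[\hat y_i+\frac{g_i}{\|a_i\|^2}\Big\langle a_i,\sum_jg_je_ja_j\Big\rangle=y_i+g_i\sum_{j\ne i}g_je_j\frac{\ip{a_i}{a_j}}{\|a_i\|^2}.\]
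It has mean $y_i$ and variance at most $\Delta^2\Gamma$. Take the median of $O(\ell)$ means of $O(\Gamma)$ such estimates, and round it to a multiple of $1/16$. With high probability the result satisfies $|\tilde y_i-y_i|\le\Delta/10$ for all $i$. Replace $\hat y_i$ by $\tilde y_i$ if $|\tilde y_i|\ge\Delta/4$, and by $0$ otherwise.

In the first case $|y_i|\ge3\Delta/20$, and the new error is at most $\Delta/10$. In the second case the new error is $|y_i|\le7\Delta/20$. Either way the invariant holds for $\Delta/2$. Every retained index has $|y_i|\ge3/10$. Taking the trace in $\calE$ shows that there are at most $12\Gamma m$ of them.
\end{proof}

For the rest of the section fix such a $\hat y$, and put $e=y-\hat y$. Call $i$ a \emph{candidate} if $2\le|\hat y_i|\le6$, and let $\calC$ be the set of candidates. A candidate has $1\le|y_i|\le7$ and $\sgn y_i=\sgn\hat y_i$. From $\calE$ we get
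\begin{equation}\label{eq:frames}
\sum_ie_i^2a_ia_i^\top\preceq\Gamma I,\qquad\sum_{i\in\calC}a_ia_i^\top\preceq\Gamma I.
\end{equation}

\subsection{Independent Coins by Triangular Elimination}
A \emph{class} is a sequence $i_1,\ldots,i_h$ of candidates in which each $a_{i_j}$ has squared distance at least $1/2$ from the span of its predecessors. Necessarily $h\le m$.

\begin{lemma}\label{lem:classes}
A greedy procedure partitions $\calC$ into $O(\Gamma\log N)$ classes.
\end{lemma}
\begin{proof}
Scan the set $\calC'$ of unassigned candidates, and append each one to the current class if the distance condition allows it. Let $P$ project onto the span of the resulting class, which has size $h$. Every $i\in\calC'$ has $\|Pa_i\|^2\ge1/2$, since $\|a_i\|^2\ge1$. By \eqref{eq:frames}, $|\calC'|/2\le\Gamma\tr P=\Gamma h$. So each class removes at least a $1/(2\Gamma)$ fraction of the remaining candidates.
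\end{proof}

Put $p(z)=\frac12+\frac{z-4}{2B}$, which lies in $[0,1]$ for $z\in[1,7]$.

\begin{lemma}[Independent coins]\label{lem:coins}
Fix a class $i_1,\ldots,i_h$. From one fresh measurement and private randomness, the decoder can produce $h$ bits whose law is within total variation distance $m2^{-\ell}$ of independent bits with means $p(|y_{i_1}|),\ldots,p(|y_{i_h}|)$.
\end{lemma}
\begin{proof}
Let $\bar a_j$ be the component of $a_{i_j}$ orthogonal to its predecessors, and put $b_j=\bar a_j/\|\bar a_j\|^2$. The $b_j$ are mutually orthogonal and satisfy $\|b_j\|^2\le2$. Also $\ip{b_j}{a_{i_j}}=1$, and $\ip{b_j}{a_{i_l}}=0$ for $l<j$. The decoder computes
\begin{equation}\label{eq:triangular}
\eps_j=g_{i_j}\Big\langle b_j,\sum_ig_ie_ia_i\Big\rangle=e_{i_j}+g_{i_j}\sum_{i\notin\{i_1,\ldots,i_j\}}g_ie_i\ip{b_j}{a_i}
\end{equation}
and
\[\beta_j=p\big(|\hat y_{i_j}|+\sgn(\hat y_{i_j})\,\eps_j\big).\]
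It outputs independent bits with means $\bar\beta_j$, where $\bar\beta_j$ is the point of $[0,1]$ closest to $\beta_j$.

\emph{Factorization.} Let $\phi_1,\ldots,\phi_h$ be fixed affine functions. We claim that
\begin{equation}\label{eq:factor}
\E\prod_{j=1}^h\phi_j(\eps_j)=\prod_{j=1}^h\phi_j(e_{i_j}).
\end{equation}
The product has degree at most $2h\le D$ in the signs, so we may treat them as fully independent. By \eqref{eq:triangular}, the sign $g_{i_1}$ occurs only in $\eps_1$, and averaging over it replaces $\phi_1(\eps_1)$ by $\phi_1(e_{i_1})$. In what remains, $g_{i_2}$ occurs only in $\eps_2$. Continuing in this way proves \eqref{eq:factor}.

Now consider the signed product measure $\bigotimes_j(1-\beta_j,\beta_j)$ on $\{0,1\}^h$. Each of its entries has the form in \eqref{eq:factor}, and $|\hat y_i|+\sgn(\hat y_i)e_i=|y_i|$ for candidates. Its expectation is therefore exactly the desired product law.

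\emph{Truncation.} Put $\delta_j=2|\beta_j-\bar\beta_j|$. The $\ell_1$ distance between the product measures defined by $\beta$ and by $\bar\beta$ is at most $\prod_j(1+\delta_j)-1$. Since $\big||\hat y_{i_j}|-4\big|\le2$, we have $\delta_j\le\max\{0,(2+|\eps_j|)/B-1\}$. This vanishes unless $|\eps_j|\ge B/2$, and it is always at most $|\eps_j|/B$. Hence
\[\delta_j\le(2\eps_j/B)^{2\ell}.\]
Fix a nonempty $F\subseteq[h]$ of size $f$. Let $Z$ be the $f\times n$ matrix with entries $e_i\ip{b_j}{a_i}$, for $j\in F$. Then $|\eps_j|=|(Zg)_j|$. By \eqref{eq:frames} and the orthogonality of the $b_j$, we have $\|Z\|^2\le2\Gamma$. With $q=\ell f$, the AM--GM inequality gives
\[\prod_{j\in F}\eps_j^{2\ell}\le f^{-q}\|Zg\|^{2q}.\]
The right side has degree $2q\le D$ in the signs, so we may again assume full independence. A standard Gaussian vector $\xi$ is a vector of independent signs multiplied entrywise by independent magnitudes of mean $\sqrt{2/\pi}$. Jensen's inequality gives
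\[\E\|Zg\|^{2q}\le(\pi/2)^q\,\E\|Z\xi\|^{2q}\le(\pi\Gamma)^q\,\E(\chi^2_f)^q\le\big(\pi\Gamma(f+2q)\big)^q\le(10\Gamma\ell f)^q.\]
As $B^2\ge80\Gamma\ell$, it follows that $\E\prod_{j\in F}\delta_j\le(40\Gamma\ell/B^2)^q\le2^{-\ell f}$. Summing over $F$, the expected $\ell_1$ distance is at most $(1+2^{-\ell})^m-1\le2m2^{-\ell}$.
\end{proof}

\subsection{From Coins to Exact Probabilities}
\begin{algorithm}[htb]
\caption{Oracle decoder}\label{alg:oracle}
\begin{algorithmic}[1]
\State Compute $\hat y$ by Lemma~\ref{lem:peel}, aborting if any stage retains more than $12\Gamma m$ indices
\State Accept every $i$ with $|\hat y_i|>6$, and reject every $i$ with $|\hat y_i|<2$
\State Partition the candidates by Lemma~\ref{lem:classes}, aborting if there are too many classes
\For{each class}
\State Apply Lemma~\ref{lem:coins} to $L$ fresh measurements
\State Accept each member for which a majority of its $L$ bits equal $1$
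\EndFor
\State \Return the set $W$ of accepted indices
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Algorithm~\ref{alg:oracle} uses $O(\ell^3+L\Gamma\log N)=O(\ell^5)$ measurements. For $z\in[1,7]$ let $\varphi(z)=\Pr[\Bin(L,p(z))>L/2]$. This function is increasing, and Hoeffding's inequality gives $\varphi(3)\le e^{-\ell}$ and $\varphi(5)\ge1-e^{-\ell}$. Define
\[\varphi^*(z)=\begin{cases}0&z<3,\\ \varphi(z)&3\le z<5,\\ 1&z\ge5.\end{cases}\]
This is the distribution function of a random variable $\Theta\in[3,5]$. We set $\theta=\E[\Theta^{-2}]\in[1/25,1/9]$.

Condition on $t$ satisfying $\calE$, and on $\hat y$ as in Lemma~\ref{lem:peel}. The classes are now fixed, and the unused measurements have fresh signs. By Lemma~\ref{lem:coins}, up to negligible error the candidates are accepted independently with probabilities $\varphi(|y_i|)$. These are within $e^{-\ell}$ of $\varphi^*(|y_i|)$. An index decided in line 2 is accepted only if $|y_i|>5$ and rejected only if $|y_i|<3$, which agrees with $\varphi^*$. Removing the conditioning, the law of $W$ is within negligible distance of the law of
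\[W^*=\{i:t_i\sqrt{w_i}\ge\Theta_i\},\]
where the $\Theta_i$ are independent copies of $\Theta$.

The events $i\in W^*$ are $D$-wise independent. If $w_i>0$, then $\Theta_i/\sqrt{w_i}\ge1$, so \eqref{eq:tail} gives
\[\Pr[i\in W^*]=\E[w_i/\Theta^2]\pm3/Q=\theta w_i\pm3/Q.\]
If $w_i=0$ the probability is zero. These probabilities sum to at most $m/9+3n/Q\le m$. By Lemma~\ref{lem:sparse}, the law of $W^*$ is within $(2em/D)^D\le2^{-D}$ of a product law. Changing its marginals to $\theta w_i$ costs at most $3n/Q$.
\end{proof}

\section{Score Recovery and End-to-End Correctness}
It remains to find admissible scores using vectors of dimension $\tO(k)$, and to account for time and space.

\subsection{Reducing the Dimension}
Take $\Pi$ from Fact~\ref{fact:osnap} with $h=18k$, and let $u_i=\sqrt\zeta\,\Pi v_i\in\Z^m$. The projection is used only to compute scores and batches. The laws $\nu_T$ use the original rows, so the projection does not bias the sample. The next proof follows the block decomposition in the stable-rank bounds of \cite{CNW16}; see \cite{CMM17} for related uses of ridge scores.

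\begin{lemma}\label{lem:project}
Let $\lambda$ be as in Section~\ref{sec:chain}. With high probability, for all $i$,
\[u_i^\top(M_u+\lambda I)^{-1}u_i\ge\tfrac12\,v_i^\top(M+\lambda I)^{-1}v_i.\]
\end{lemma}
\begin{proof}
Let $A=\diag(x)V$. The formula for the optimum of ridge regression gives
\begin{align*}
\lambda\,v_i^\top(M+\lambda I)^{-1}v_i&=\min_{z\in\R^n}\ \|v_i+A^\top z\|^2+\lambda\|z\|^2,\\
\lambda\,u_i^\top(M_u+\lambda I)^{-1}u_i&=\min_{z\in\R^n}\ \zeta\|\Pi(v_i+A^\top z)\|^2+\lambda\|z\|^2.
\end{align*}
Fix $i$, and consider the subspace $\mathcal V=\{(\tau v_i+A^\top z,\sqrt\lambda z):\tau\in\R,\ z\in\R^n\}$. Since $\zeta\ge1$, it suffices to show
\begin{equation}\label{eq:ridge}
\|\Pi f\|^2+\|f'\|^2\ge\tfrac12\big(\|f\|^2+\|f'\|^2\big)\qquad\text{for all }(f,f')\in\mathcal V.
\end{equation}

Let $C$ be the matrix of the map $(f,f')\mapsto f$ on $\mathcal V$, in an orthonormal basis of right singular vectors. Its columns are orthogonal, and we order them by decreasing norm. Clearly $\|C\|\le1$. The subspace $\tau=0$ contributes $d_\lambda(M)$ to $\|C\|_F^2$, and the one possible extra dimension contributes at most $1$. So $\|C\|_F^2\le9k$.

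Split the columns into consecutive blocks $C_1,C_2,\ldots$ of size $9k$, the last possibly smaller. For $b\ge2$ we have $\|C_b\|^2\le\|C_{b-1}\|_F^2/(9k)$, so $\sum_b\|C_b\|^2\le2$. With high probability, Fact~\ref{fact:osnap} applies to the span of every pair of blocks. Then $\|C_b^\top(\Pi^\top\Pi-I)C_{b'}\|\le\frac14\|C_b\|\|C_{b'}\|$ for all $b,b'$, and hence
\[\|C^\top(\Pi^\top\Pi-I)C\|\le\tfrac14\sum_b\|C_b\|^2\le\tfrac12.\]
This implies \eqref{eq:ridge}. A union bound over $i$ finishes the proof.
\end{proof}

If $d=\tO(k)$ we may simply take $u_i=v_i$, and the lemma is trivial.

\subsection{Computing the Scores}
We use the chain of decreasing regularizers from \cite{LMP13,KLMMS14}, with our oracle as the row sampler. Call an oracle \emph{ideal} if it has exactly the product law in Theorem~\ref{thm:oracle}.

\begin{lemma}\label{lem:scores}
Using $O(\log^2N)$ calls to an ideal oracle, one can compute a matrix $H$ such that, with high probability, $H\succeq M_u$ and the scores \eqref{eq:scores} are admissible. With high probability, every call is made with a matrix that dominates $M_u$.
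\end{lemma}
\begin{proof}
Let $\gamma_0=\poly(N)$ be a power of two that bounds $\|M_u\|$ for all permitted $x$, and put $\gamma_j=2^{-j}\gamma_0$. We maintain
\begin{equation}\label{eq:invariant}
M_u+\gamma_jI\preceq H_j\preceq7(M_u+\gamma_jI),
\end{equation}
starting from $H_0=2\gamma_0I$. Given $H_j$ and its scores $r_i$, draw sets $W_1,\ldots,W_K$ from the oracle, and let
\[\hat M=\frac1K\sum_{a=1}^K\sum_{i\in W_a}\frac{u_iu_i^\top}{r_i},\qquad H_{j+1}=50\hat M+2\gamma_{j+1}I.\]
Put $G=M_u+\gamma_{j+1}I$. We have $\E\hat M=\theta M_u$ and $u_iu_i^\top/r_i\preceq4H_j\preceq56G$. By Fact~\ref{fact:chernoff}, with high probability $-G\preceq50(\hat M-\theta M_u)\preceq G$. Since $2\le50\theta\le6$, this gives \eqref{eq:invariant} for $j+1$.

Stop at the first $j=O(\log N)$ with $\gamma_j\le\lambda_0$, and put $H=H_j$. Then $x_i^2r_i\le1$ because $H\succeq M_u$. By \eqref{eq:scores}, \eqref{eq:invariant}, and Lemma~\ref{lem:project},
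\[r_i\ge\tfrac1{28}\,u_i^\top(M_u+\lambda I)^{-1}u_i\ge\tfrac1{56}\,v_i^\top(M+\lambda I)^{-1}v_i.\qedhere\]
\end{proof}

\subsection{Randomness, Time, and Space}\label{sec:implementation}
The algorithm keeps $O(\log^2N)$ independent oracle sketches, one for each call in Lemma~\ref{lem:scores} and $K$ for each batch in Algorithm~\ref{alg:chain}. Together they hold $\tO(m)$ integers of $O(\log N)$ bits.

\paragraph{Seeds and updates.}
Each $D$-wise independent family is given by a random polynomial of degree less than $D$ over a field of size $2^{O(\log N)}$ and characteristic two. There are $\polylog(N)$ families, so the seeds take $\tO(m)$ bits. Following \cite{KNPW11}, we buffer $D$ updates and evaluate each polynomial at all $D$ indices by fast multipoint evaluation, in $\tO(D)$ time and space. An update $(i,\Delta)$ then adds $\Delta g_iQt_iu_i$ to each stored measurement, and $u_i$ has at most $s\zeta$ nonzero entries. We spread this work over the next $D$ arrivals and flush the buffers at the end. The worst-case update time is $s\polylog(N)$.

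\paragraph{Decoding.}
Each $H_j$ is stored as a list of $\tO(m)$ pairs $(i,r_i)$. Its entries are dyadic rationals of $\polylog(N)$ bits and are recomputed when needed. The square root $H^{-1/2}$ is used only in the analysis. Every inner product that the oracle needs is, up to known scalar factors, of the form
\[f^\top H^{-1}f'-f^\top H^{-1}U(U^\top H^{-1}U)^{-1}U^\top H^{-1}f'
=-\det\begin{pmatrix}H&U&f'\\U^\top&0&0\\f^\top&0&0\end{pmatrix}\Big/\det\begin{pmatrix}H&U\\U^\top&0\end{pmatrix}.\]
Here $U$ lists the vectors $u_i$ of a possibly empty prefix of a class, and each of $f,f'$ is some $u_i$ or a residual measurement. After clearing denominators, these determinants are integers of $\tO(m)$ bits. Berkowitz's algorithm \cite{Ber84} computes a determinant of order $h$ modulo a prime by repeated matrix--vector products, storing $O(h)$ residues. Chinese remaindering over $\tO(m)$ primes of $O(\log N)$ bits then gives the exact value in polynomial time and $\tO(m)$ space.

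To sample from $\nu_T$, where $|T|=\tO(m)$, we decide the elements one at a time. Suppose $J_1$ has been chosen and $J_0$ is undecided. The total weight of all completions is the coefficient of $z^k$ in $\det(I_{J_0}+z\Phi)$. Here $\Phi$ is indexed by $J_0\cup J_1$ and has entries $\ip{v_i}{v_j}/r_i$, and $I_{J_0}$ is the diagonal indicator matrix of $J_0$. We find this coefficient by evaluation and interpolation modulo each prime, within the same bounds.

All private coins are tossed to $O(\log N)$ bits of precision, which adds negligible error. The algorithm returns $\bot$ if a step aborts or a required law is undefined.

\subsection{End-to-End Correctness}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $H$ by Lemma~\ref{lem:scores} and run Algorithm~\ref{alg:chain}. Form each batch as $\{(i,a):i\in W_a\}$ from $K$ oracle calls with the matrix $H$.

Each call uses its own sketch. The matrix passed to it depends only on $\Pi$ and on earlier calls, so it is independent of that sketch. By Theorem~\ref{thm:oracle}, we can couple the calls one after another with ideal calls, at negligible total cost, for as long as the matrices dominate $M_u$. In the ideal execution, Lemma~\ref{lem:scores} shows that with high probability they all do and the final scores are admissible. The batches then have the law required in Section~\ref{sec:chain}, and Theorem~\ref{thm:chain} applies. Suitable constants make the total error at most $N^{-c}$. The resource bounds follow from Section~\ref{sec:implementation}, since $m=\tO(k)$.
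\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
Use one coordinate for each pair $e=\{a,b\}$ of vertices, let $v_e=\mathbf 1_a-\mathbf 1_b$, and take $k=n-1$. For a set $S$ of $n-1$ edges, $\det(V_SV_S^\top)$ equals $n$ if $S$ is a spanning tree and $0$ otherwise.

The matrix $M$ is the Laplacian of a connected graph with weights at least $1$. A unit vector orthogonal to the all-ones vector has two entries that differ by at least $1/\sqrt n$. Applying Cauchy--Schwarz along a path between them gives $\sigma_{n-1}(M)\ge1/n^2$. So Theorem~\ref{thm:main} applies with $N=\poly(n)$ and $s=2$. This proves the uniform case and item 2.

For item 1, add or subtract $\lfloor P\sqrt{w_e}\rfloor$, where $P=\poly(n)$ is large. After normalization, the probability of each tree changes by a factor $1\pm O(n/P)$.

Finally, since $d=k+1$ we can take $u_e=v_e$. Coordinate $a$ of each measurement then depends only on the edges incident to $a$. Vertex $a$ sends these $\polylog(n)$ integers, and the referee runs the decoder.
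\end{proof}

\section{A Lower Bound for Entrywise Updates}
The proof uses the fact that a perfect sampler almost never returns two parallel rows.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the algorithm use $b$ bits, and allow it a free random string. Choose $z\in\{0,1\}^n$ uniformly. The first part of the stream creates the rows $(0,z_1),\ldots,(0,z_n),(0,1)$. The second part picks an independent uniform pair $P=\{i,j\}\subseteq[n]$ and increments the first entry of rows $i$ and $j$.

The minor on $P$ is $\pm(z_i-z_j)$, and the squares of all minors sum to at most $2n$. Let $O$ be the event that the output is $P$. For large $n$,
\[\Pr[O]\ge\frac12\Big(\frac1{2n}-\frac1{n^3}\Big)\ge\frac1{5n},\qquad\Pr[O\text{ and }z_i=z_j]\le\frac1{n^3}.\]
Let $\Sigma$ consist of the random string and the memory state after the first part. Call a pair $\{i,j\}$ \emph{certified} if $\Pr[z_i=z_j\mid\Sigma]\le1/(4n)$. The event $O$ is determined by $(\Sigma,P)$, and $P$ is independent of $(z,\Sigma)$. Therefore
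\[\Pr[O\text{ and $P$ is not certified}]\le4n\Pr[O\text{ and }z_i=z_j]\le4/n^2.\]
It follows that $P$ is certified with probability at least $1/(6n)$.

Given $\Sigma$, the vector $z$ is uniform on a set $\mathcal Z$. With probability at least $1-n^{-2}$, we have $|\mathcal Z|\ge2^{n-b}/n^2$. Suppose so, and take a spanning forest of the graph of certified pairs, with $h$ edges. At least three quarters of the vectors in $\mathcal Z$ differ across all $h$ edges, and only $2^{n-h}$ vectors do so. Hence $h\le h_0:=b+2\log_2n+1$, and there are at most $(h_0+1)^2/2$ certified pairs. Thus
\[\frac1{6n}\le\frac{(h_0+1)^2}{n(n-1)}+\frac1{n^2},\]
which gives $b=\Omega(\sqrt n)$.
\end{proof}

\paragraph{Open questions.}
We do not know whether the dependence on $\sigma_k(M)$ can be removed, or what happens when $x_i^2$ is replaced by $|x_i|^p$. The exponent matters for the related problem of spectral sparsification. There, linear sketches of graphs with turnstile weights $x_e$ need a superlinear number of measurements \cite{CKL22,CCY26}.

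\begin{thebibliography}{KLMMS14}
\bibitem[AD20]{AD20} N.~Anari and M.~Derezi\'nski. Isotropy and log-concave polynomials: Accelerated sampling and high-precision counting of matroid bases. FOCS, 2020.
\bibitem[AGM12]{AGM12} K.~J. Ahn, S.~Guha, and A.~McGregor. Analyzing graph structure via linear measurements. SODA, 2012.
\bibitem[AH26]{AH26} N.~Anari and A.~Haqi. Fast spanning tree sampling in broadcast congested clique. arXiv:2603.25018, 2026.
\bibitem[AKO11]{AKO11} A.~Andoni, R.~Krauthgamer, and K.~Onak. Streaming algorithms via precision sampling. FOCS, 2011.
\bibitem[ALV22]{ALV22} N.~Anari, Y.~P. Liu, and T.-D. Vuong. Optimal sublinear sampling of spanning trees and determinantal point processes via average-case entropic independence. FOCS, 2022.
\bibitem[BBL09]{BBL09} J.~Borcea, P.~Br\"and\'en, and T.~M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22, 2009.
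\bibitem[BD97]{BD97} R.~Bubley and M.~Dyer. Path coupling: A technique for proving rapid mixing in Markov chains. FOCS, 1997.
\bibitem[Ber84]{Ber84} S.~J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Inform. Process. Lett.}, 18, 1984.
\bibitem[CCY26]{CCY26} Y.~Chen, Y.~Chen, and M.~Yang. A tight superlinear lower bound on the sketching dimension of weighted spectral sparsification. arXiv:2611.32524, 2026.
\bibitem[CKL22]{CKL22} Y.~Chen, S.~Khanna, and H.~Li. On weighted graph sparsification by linear sketching. FOCS, 2022.
\bibitem[CMM17]{CMM17} M.~B. Cohen, C.~Musco, and C.~Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. SODA, 2017.
\bibitem[CNW16]{CNW16} M.~B. Cohen, J.~Nelson, and D.~P. Woodruff. Optimal approximate matrix product in terms of stable rank. ICALP, 2016.
\bibitem[DCV19]{DCV19} M.~Derezi\'nski, D.~Calandriello, and M.~Valko. Exact sampling of determinantal point processes with sublinear time preprocessing. NeurIPS, 2019.
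\bibitem[DKPRS17]{DKPRS17} D.~Durfee, R.~Kyng, J.~Peebles, A.~B. Rao, and S.~Sachdeva. Sampling random spanning trees faster than matrix multiplication. STOC, 2017.
\bibitem[EGLNV98]{EGLNV98} G.~Even, O.~Goldreich, M.~Luby, N.~Nisan, and B.~Veli\v{c}kovi\'c. Efficient approximation of product distributions. \emph{Random Structures Algorithms}, 13, 1998.
\bibitem[H\'aj64]{Haj64} J.~H\'ajek. Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.}, 35, 1964.
\bibitem[JST11]{JST11} H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. PODS, 2011.
\bibitem[JW18]{JW18} R.~Jayaram and D.~P. Woodruff. Perfect $L_p$ sampling in a data stream. FOCS, 2018.
\bibitem[KKO21]{KKO21} A.~R. Karlin, N.~Klein, and S.~Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. STOC, 2021.
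\bibitem[KLMMS14]{KLMMS14} M.~Kapralov, Y.~T. Lee, C.~Musco, C.~Musco, and A.~Sidford. Single pass spectral sparsification in dynamic streams. FOCS, 2014.
\bibitem[KNPW11]{KNPW11} D.~M. Kane, J.~Nelson, E.~Porat, and D.~P. Woodruff. Fast moment estimation in data streams in optimal space. STOC, 2011.
\bibitem[KS18]{KS18} R.~Kyng and Z.~Song. A matrix Chernoff bound for strongly Rayleigh distributions and spectral sparsifiers from a few random spanning trees. FOCS, 2018.
\bibitem[KT12]{KT12} A.~Kulesza and B.~Taskar. Determinantal point processes for machine learning. \emph{Found. Trends Mach. Learn.}, 5, 2012.
\bibitem[LMP13]{LMP13} M.~Li, G.~L. Miller, and R.~Peng. Iterative row sampling. FOCS, 2013.
\bibitem[MRWZ20]{MRWZ20} S.~Mahabadi, I.~Razenshteyn, D.~P. Woodruff, and S.~Zhou. Non-adaptive adaptive sampling on turnstile streams. STOC, 2020.
\bibitem[MW10]{MW10} M.~Monemizadeh and D.~P. Woodruff. 1-pass relative-error $L_p$-sampling with applications. SODA, 2010.
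\bibitem[NN13]{NN13} J.~Nelson and H.~L. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. FOCS, 2013.
\bibitem[PP14]{PP14} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.}, 23, 2014.
\bibitem[PRS25]{PRS25} S.~V. Pemmaraju, S.~Roy, and J.~Z. Sobel. Sublinear-time sampling of spanning trees in the congested clique. PODC, 2025. arXiv:2411.13334.
\bibitem[SWZ25]{SWZ25} W.~Swartworth, D.~P. Woodruff, and S.~Zhou. Perfect $L_p$ sampling with polylogarithmic update time. FOCS, 2025.
\bibitem[Tro12]{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.
\bibitem[WXZ25]{WXZ25} D.~P. Woodruff, S.~Xie, and S.~Zhou. Perfect sampling in turnstile streams beyond small moments. arXiv:2504.07237, 2025.
\bibitem[WZ26]{WZ26} D.~P. Woodruff and S.~Zhou. Fast perfect $L_2$ sampling. arXiv:2610.38860, 2026.
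\end{thebibliography}

\end{document}
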